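# Unpredictable Paths from Interleaved Blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Pemantle and Peres proved that for every $\alpha<1$ there is a nearest-neighbor process on $\mathbb Z$, with stationary ergodic increments, whose position $k$ steps ahead cannot be guessed with probability above $Ck^{-\alpha}$. They deduced that $\mathbb Z^3$ carries random oriented paths with exponential intersection tails. We obtain both theorems from one elementary construction. Time is partitioned into finite arithmetic progressions, and the total displacement along each progression is chosen uniformly. Every window of $k$ times contains a whole progression with order $k^\alpha$ terms, and the bound follows by conditioning on all the others. We also shorten the deduction that oriented percolation clusters are transient.

## 1. Introduction

Call a path $\{\Gamma_n\}_{n\ge0}$ in $\mathbb Z^d$ *oriented* if $\Gamma_0=0$ and all its steps lie in the standard basis $\{e_1,\dots,e_d\}$. When $d\ge4$, two independent oriented paths with i.i.d. uniform steps are exponentially unlikely to meet many times. Cox and Durrett (1983), following an idea of Kesten, applied this to oriented percolation. When $d=3$, two such paths meet infinitely often.

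Benjamini, Pemantle and Peres (1998), cited below as BPP, recovered the exponential tail in three dimensions by making the steps dependent. Their paths have since been used for group synchronization by Abbe et al. (2018), and for disordered spin systems by Garban and Spencer (2022). The relevant property of a path is measured as follows.

**Definition.** The **predictability profile** of a process $S=\{S_n\}_{n\ge0}$ on a countable set is
$$\mathsf{PRE}_S(k)=\sup\,\mathbf P[S_{n+k}=x\mid H],\qquad k\ge1 .$$
Here $n\ge0$ and $x$ are arbitrary, and $H$ ranges over the events $\{S_0=s_0,\dots,S_n=s_n\}$ of positive probability.

For simple random walk on $\mathbb Z$, the profile has order $k^{-1/2}$.

**Theorem 1.1 (BPP).** *Let $\alpha<1$.*

**(a)** *Some process $S$ on $\mathbb Z$ with steps $\pm1$ satisfies $\mathsf{PRE}_S(k)\le C_\alpha k^{-\alpha}$ for all $k\ge1$, where $C_\alpha<\infty$.*

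**(b)** *The process can be chosen so that its steps form a stationary ergodic sequence.*

The original proof sums spins on a tree and estimates the characteristic function of a two-type branching process. Häggström and Mossel (1998) gave two further constructions, with a better rate that Hoffman (1998) showed to be optimal. One of them, the simplest published construction we know, is a random walk whose drift is a sum of independent uniform variables, one for each time scale. From it we take the idea of giving each scale its own uniform variables and conditioning on everything else.

In that walk all the scales act at every step, through the bias of a coin, so the fluctuations of the coin tosses have to be controlled. We instead give the scales *disjoint sets of times*: scale $j$ moves only at the odd multiples of $2^{j-1}$. The uniform variable can then be the displacement itself. The conditional law of the future position becomes exactly uniform, and it remains only to count its possible values.

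**Definitions.**

1. Let $G$ be a locally finite directed graph. Let $\mu$ be a probability measure on directed paths that start at a vertex $v_0$ and visit each vertex finitely often. Write $|\varphi\cap\psi|$ for the number of edges shared by two paths. For $0<\theta<1$, the measure $\mu$ has **exponential intersection tails**, or EIT$(\theta)$, if for some $C$ and all $\ell$,
$$\mu\times\mu\,\{(\varphi,\psi):|\varphi\cap\psi|\ge\ell\}\le C\theta^\ell .\tag{1}$$
2. In **oriented percolation** on $G$, edges are open independently with probability $p$. The cluster $\mathcal C(v)$ is the subgraph formed by the open directed paths from $v$. It is **transient** if simple random walk on it, with directions ignored, is transient.

**Proposition 1.2 (BPP).** *If $G$ carries a measure with EIT$(\theta)$ and $p>\theta$, then almost surely some cluster $\mathcal C(v)$ is transient.*

**Theorem 1.3 (BPP).** *Some probability measure on oriented paths in $\mathbb Z^3$ has exponential intersection tails.*

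The last question in BPP asks for a simpler construction of such a measure. We derive both theorems from a single statement.

**Theorem 1.4.** *Let $d,r\ge2$ be integers, and put $b=2^r$ and $\alpha=1-1/r$.*

**(a)** *There is a random oriented path $\Gamma$ in $\mathbb Z^d$ with*
$$\mathsf{PRE}_\Gamma(k)\le (d-1)!\,(2b/k)^{(d-1)\alpha}\qquad\text{for all }k\ge1.\tag{2}$$

**(b)** *The path can be chosen so that its steps form a stationary ergodic sequence.*

Theorem 1.1 is the case $d=2$, with $r$ large. Indeed, let $S_n$ be the difference of the two coordinates of $\Gamma_n$. Their sum is $n$, so $S_n$ and $\Gamma_n$ determine each other, and the steps $e_1,e_2$ become $+1,-1$.

Sections 2, 3 and 4 can be read in any order. Section 2 proves Proposition 1.2, which is not needed for the theorems. Section 3 deduces Theorem 1.3 from (2). Section 4 contains the construction and the whole proof of Theorem 1.4. Section 5 shows that the method also gives the optimal rate, and discusses related constructions.

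## 2. Few intersections force a transient cluster

We weight open paths as BPP do, but test the weights against length functions, in the manner of Duffin (1962). This avoids weak limits, loop erasure and Egorov's theorem.

We use the Dirichlet principle in the following form (see Lyons and Peres 2016, Chapter 2). If a connected, locally finite graph is finite or recurrent, and $v$ is a vertex, then there are finitely supported functions $h$ with $h(v)=1$ and $\sum_{xy}(h(x)-h(y))^2$ arbitrarily small. The sum is over edges.

**Proof of Proposition 1.2.** Measure distances ignoring directions. We may assume that $G$ is connected, and we identify a path with its set of edges.

Call a function $\rho\ge0$ on edges *$(v,R)$-admissible* if $\sum_{e\in\gamma}\rho(e)\ge1$ for every open directed path $\gamma$ from $v$ to a vertex at distance at least $R\ge1$. Let $M_R(v)$ be the infimum of $\|\rho\|_2$ over such $\rho$. It depends on finitely many edges, is at most $\sqrt{\deg v}$, and decreases to a limit $M(v)$ as $R\to\infty$.

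If $\mathcal C(v)$ is not transient, take $h$ as above on $\mathcal C(v)$. Put $\rho(xy)=|h(x)-h(y)|$ on the edges of $\mathcal C(v)$, and $\rho=0$ elsewhere. This is admissible for large $R$, so $M(v)=0$. It therefore suffices to show that the event $D=\{M(v)=0\text{ for all }v\}$ has probability $0$.

First, $D$ is a tail event. Start from a configuration in $D$, alter a finite set $F$ of edges, and fix $v$. Let $W$ consist of $v$ and the endpoints of the edges in $F$. For each $w\in W$, choose $\rho_w$ of norm less than $\varepsilon$ that was $(w,R_w)$-admissible before the change, for some $R_w$. Any open path from $v$ in the new configuration has a final segment that starts in $W$ and uses no edge of $F$. Hence $\sum_w\rho_w$ is now $(v,R)$-admissible for large $R$. Its norm is at most $|W|\varepsilon$, so $D$ still holds.

It remains to show that $\mathbf P(D)<1$. Let $\varphi_R$ be the path $\varphi$ stopped when it first reaches distance $R$ from $v_0$, and set
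$$a(\varphi)=p^{-|\varphi_R|}\,\mathbf 1_{\{\varphi_R\text{ is open}\}},\qquad Z=\int a\,d\mu,\qquad f(e)=\int a(\varphi)\,\mathbf 1_{\{e\in\varphi_R\}}\,d\mu(\varphi).$$
Then $\mathbf EZ=1$, and by (1),
$$\mathbf E\|f\|_2^2=\iint|\varphi_R\cap\psi_R|\,p^{-|\varphi_R\cap\psi_R|}\,d\mu(\varphi)\,d\mu(\psi)\le C\sum_{\ell\ge1}\ell\,(\theta/p)^\ell=:L<\infty .$$
Every $(v_0,R)$-admissible $\rho$ satisfies $Z\le\sum_e\rho(e)f(e)\le\|\rho\|_2\|f\|_2$. Thus $Z\le M_R(v_0)\|f\|_2$, and Cauchy–Schwarz gives $1\le L\,\mathbf E[M_R(v_0)^2]$. By bounded convergence, $\mathbf E[M(v_0)^2]\ge1/L$. So $\mathbf P(D)<1$, and Kolmogorov's zero-one law finishes the proof. $\square$

## 3. A summable profile gives an exponential moment

The next lemma is a form of Lemma 3.1 of BPP. We prove it by the moment argument of Khas'minskii (1959).

**Lemma 3.1.** *Suppose that $K=\sum_{k\ge1}\mathsf{PRE}_\Gamma(k)<\infty$, and let $\theta=2K/(2K+1)$. For any fixed sequence $\{v_n\}$, the number $N$ of times $n\ge1$ with $\Gamma_n=v_n$ satisfies $\mathbf P[N\ge\ell]\le2\theta^\ell$ for all $\ell$.*

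**Proof.** For $0=n_0<n_1<\dots<n_s$, successive conditioning gives
$$\mathbf P[\Gamma_{n_i}=v_{n_i}\text{ for }1\le i\le s]\le\prod_{i=1}^s\mathsf{PRE}_\Gamma(n_i-n_{i-1}).$$
Summing over $n_1,\dots,n_s$ yields $\mathbf E\binom Ns\le K^s$. Therefore
$$\mathbf E\,\theta^{-N}=\sum_{s\ge0}(2K)^{-s}\,\mathbf E\binom Ns\le2,$$
and Markov's inequality applies. $\square$

**Proof of Theorem 1.3.** Take $d=r=3$ in Theorem 1.4(a). Then $\mathsf{PRE}_\Gamma(k)\le2(16/k)^{4/3}$, which is summable. Let $\Gamma'$ be an independent copy of $\Gamma$. An oriented path can visit a vertex only at the time equal to its coordinate sum. Hence the number of common edges is at most $\#\{n\ge1:\Gamma_n=\Gamma'_n\}$. Condition on $\Gamma'$ and apply Lemma 3.1. $\square$

## 4. Interleaved blocks make a path unpredictable

Any partition of the time axis $\mathbb Z$ into finite sets, called **blocks**, defines a random oriented path. Independently for each block $B$, choose $U_B$ uniformly from
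$$\{u\in\mathbb Z^d:\ u_i\ge0,\ \ u_1+\dots+u_d=|B|\}.$$
Going through the times $n\in B$ in increasing order, let the first $U_B(1)$ steps $X_n$ equal $e_1$, the next $U_B(2)$ equal $e_2$, and so on. Thus $\sum_{n\in B}X_n=U_B$. Put $\Gamma_n=X_1+\dots+X_n$.

**Lemma 4.1.** *If every set of $k$ consecutive integers contains a whole block with at least $m$ elements, then*
$$\mathsf{PRE}_\Gamma(k)\le (d-1)!\,(m+1)^{-(d-1)} .$$

**Proof.** Take such a block $B\subset\{n+1,\dots,n+k\}$, and condition on $U_{B'}$ for all $B'\ne B$. This determines $\Gamma_0,\dots,\Gamma_n$ and $\Gamma_{n+k}-U_B$. Hence $\Gamma_{n+k}$ is conditionally uniform on a set of size
$$\binom{|B|+d-1}{d-1}\ge\frac{(m+1)^{d-1}}{(d-1)!}.\qquad\square$$

**Proof of Theorem 1.4.**

**(a)** For $j\ge1$, say that $n$ has *level* $j$ if $n\equiv2^{j-1}\pmod{2^j}$. Each nonzero integer has exactly one level. Let the integers of level $j$ that lie between two consecutive multiples of $b^j$ form a block, and let $\{0\}$ be a block. For example, when $b=4$ the positive blocks are:

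| Level | Blocks |
|---|---|
| 1 | $\{1,3\},\ \{5,7\},\ \{9,11\},\ \dots$ |
| 2 | $\{2,6,10,14\},\ \{18,22,26,30\},\ \dots$ |
| 3 | $\{4,12,20,\dots,60\},\ \dots$ |

A block of level $j$ has $b^j/2^j=b^{\alpha j}$ elements.

The bound (2) is trivial for $k<2b$. Otherwise, choose $j\ge1$ with $2b^j\le k<2b^{j+1}$. Any $k$ consecutive integers include two consecutive multiples of $b^j$, and hence a whole block of size $b^{\alpha j}>(k/(2b))^\alpha$. Lemma 4.1 now gives (2).

**(b)** We move the origin of time to a random $2$-adic integer. BPP use a $b$-adic shift for the same purpose.

Let $\omega=\sum_{i\ge0}\omega_i2^i$ have independent fair binary digits. Equivalently, $\omega$ is uniform modulo every power of $2$, so $\omega+1$ has the same law as $\omega$. Form the partition in (a) with $\omega+n$ in place of $n$. That is, $n$ has level $j$ if $\omega+n\equiv2^{j-1}\pmod{2^j}$, and level $j$ is cut into blocks at the times $t$ with $\omega+t\equiv0\pmod{b^j}$. A time with $\omega+n=0$, if there is one, is a block by itself.

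Let $\mathbf P_\omega$ be the resulting law of $\{X_n\}_{n\ge1}$, and let $\mathbf P$ be its average over $\omega$.

*Predictability.* The argument in (a) applies to every $\omega$. Writing $g(k)$ for the right side of (2), it gives
$$\mathbf P_\omega[H,\ \Gamma_{n+k}=x]\le g(k)\,\mathbf P_\omega[H]$$
for each history $H$ up to time $n$. Averaging over $\omega$ proves (2) for $\mathbf P$.

*Stationarity.* The left shift carries $\mathbf P_\omega$ to $\mathbf P_{\omega+1}$, so it preserves $\mathbf P$.

*Ergodicity.* Let $A$ be a shift-invariant Borel set of step sequences, and put $h(\omega)=\mathbf P_\omega(A)$. Membership in $A$ is unaffected by changing finitely many steps. Since blocks are finite, for fixed $\omega$ it is a tail event of the independent variables $U_B$. By Kolmogorov's zero-one law, $h(\omega)\in\{0,1\}$.

Invariance of $A$ also gives $h(\omega+1)=h(\omega)$. Changing finitely many digits of $\omega$ adds an integer to $\omega$, so $h$ is a tail function of the digits. By the zero-one law again, $h$ is almost surely constant. Hence $\mathbf P(A)\in\{0,1\}$. $\square$

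## 5. Closing remarks

1. Lemma 4.1 also yields the rate of Häggström and Mossel (1998): *if $f$ is positive and nonincreasing with $\sum_{j\ge0}f(2^j)\le1$, then some process $S$ with steps $\pm1$ has $\mathsf{PRE}_S(k)\le 8/(kf(k))$ for all $k\ge1$.*

   To see this, let $q_j$ be the power of $2$ in $[1/f(2^j),\,2/f(2^j))$. Choose disjoint residue classes $A_j$ modulo $q_j$ one after another, as in the usual proof of Kraft's theorem on prefix codes. This is possible because $A_0,\dots,A_{j-1}$ form a union of classes modulo $q_j$ of density $\sum_{i<j}1/q_i<1$. Take as blocks the nonempty sets $A_j\cap[t2^j,(t+1)2^j)$ with $t\in\mathbb Z$, and make all remaining times singletons.

   If $2^{j+1}\le k<2^{j+2}$, then any $k$ consecutive integers contain one of the intervals $[t2^j,(t+1)2^j)$. Lemma 4.1 with $d=2$ and $m=\lfloor2^j/q_j\rfloor$ gives
   $$\mathsf{PRE}_S(k)\le\frac1{m+1}\le\frac{q_j}{2^j}\le\frac8{kf(k)} .$$
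   The cases $m=0$ and $k=1$ are trivial.

   Hoffman (1998) proved that no bound $C/(kf(k))$ is attainable when $\sum_jf(2^j)=\infty$. In our construction, summability just says that the fractions of time given to the scales add up to at most $1$.

2. Theorem 1.3 and Proposition 1.2 give transient oriented clusters in $\mathbb Z^d$, $d\ge3$, for $p$ near $1$. For ordinary percolation, BPP go on to reach every $p>p_c$ by quoting renormalization results. We have not simplified that step.

### 5.1 Related constructions

- Filling a sequence along successively sparser arithmetic progressions is familiar from the Toeplitz sequences of Jacobs and Keane (1969).
- Korsky (2026) attaches independent uniform displacements to dyadic intervals in order to build lattice paths with few collinear points. There each displacement is spread evenly over its interval and the scales are added together.
- The abstract of an MSRI lecture by Peres credits sharp constructions and bounds for unpredictable paths to Häggström, Mossel, Hoffman and Sly. We know of no written account of Sly's contribution, and so cannot compare it with the construction given here.

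## References

E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava (2018). Group synchronization on grids. *Math. Stat. Learn.* **1**, 227–256.

I. Benjamini, R. Pemantle and Y. Peres (1998). Unpredictable paths and percolation. *Ann. Probab.* **26**, 1198–1211.

J. T. Cox and R. Durrett (1983). Oriented percolation in dimensions $d\ge4$: bounds and asymptotic formulas. *Math. Proc. Camb. Phil. Soc.* **93**, 151–162.

R. J. Duffin (1962). The extremal length of a network. *J. Math. Anal. Appl.* **5**, 200–215.

C. Garban and T. Spencer (2022). Continuous symmetry breaking along the Nishimori line. *J. Math. Phys.* **63**; arXiv:2109.01617.

O. Häggström and E. Mossel (1998). Nearest-neighbor walks with low predictability profile and percolation in $2+\epsilon$ dimensions. *Ann. Probab.* **26**, 1212–1231.

C. Hoffman (1998). Unpredictable nearest neighbor processes. *Ann. Probab.* **26**, 1781–1787.

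K. Jacobs and M. Keane (1969). 0-1-sequences of Toeplitz type. *Z. Wahrsch. Verw. Gebiete* **13**, 123–131.

R. Z. Khas'minskii (1959). On positive solutions of the equation $\mathfrak Au+Vu=0$. *Theory Probab. Appl.* **4**, 309–318.

S. Korsky (2026). North-east lattice paths with few collinear vertices. arXiv:2607.02832.

R. Lyons and Y. Peres (2016). *Probability on Trees and Networks.* Cambridge University Press.

Y. Peres. Unpredictable paths and percolation. Lecture abstract, MSRI, legacy.slmath.org/workshops/618/schedules/14736.
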